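\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Homogeneous Sets in Disperse Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\ell$-uniform hypergraph, $\ell\ge 3$, is {\em disperse} if no $\ell+1$ of its vertices span between $2$ and $\ell-1$ edges. Gishboliner and Honest proved that such a hypergraph on $n$ vertices has a clique or independent set of size $\Omega(n^{1/(3\ell-1)})$. We improve this to $\frac15n^{1/(2\ell-1)}$, by means of a R\"odl-type theorem which is tight up to a constant factor. For $\ell\ge4$ we also improve the upper bound on the optimal exponent, from $\frac1{\ell-1}$ to less than $\frac{1}{\ell+1}$. Finally, we give negative answers to two problems of Gishboliner and Honest on weakening the hypothesis.
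\end{abstract}

\section{Introduction}

A set of vertices in a graph or hypergraph is {\em homogeneous} if it is a clique or an independent set. Erd\H{o}s and Hajnal \cite{EH} conjectured that forbidding any fixed induced subgraph in a graph forces a homogeneous set of polynomial size. For $\ell$-uniform hypergraphs ({\em $\ell$-graphs}) with $\ell\ge3$, such behavior is exceptional. Gishboliner and Tomon \cite{GT} showed that, among all $\ell$-graphs with more than $\ell$ vertices, the only one whose exclusion has this effect is the $3$-graph with four vertices and two edges. They asked whether the following class provides an analogue in every uniformity.

\begin{definition}
An $\ell$-graph, $\ell\ge3$, is {\em disperse} if each set of $\ell+1$ vertices spans $0$, $1$, $\ell$ or $\ell+1$ edges.
\end{definition}

This class is closed under complementation and under taking induced subgraphs. Gishboliner and Honest \cite{GH} answered the question by finding a homogeneous set of size $\Omega(n^{1/(3\ell-1)})$ in every disperse $\ell$-graph on $n$ vertices, and raised the problem of finding the optimal exponent, which we denote by $c_\ell$. They noted that $c_\ell\le\frac1{\ell-1}$, because of the partial Steiner systems of R\"odl and \v{S}i\v{n}ajov\'a \cite{RS}, and that $c_3\le\frac13$, because of a construction of Axenovich, Brada\v{c}, Gishboliner, Mubayi and Weber \cite{ABGMW}. Our first result improves their lower bound for every $\ell$.

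\begin{theorem}\label{thm:EH}
Let $G$ be a disperse $\ell$-graph on $n$ vertices. Then $\max(\alpha(G),\omega(G))\ge\frac15n^{\frac1{2\ell-1}}$. More precisely,
\[
\max(\alpha(G),\omega(G))^{2\ell-2}\cdot\min(\alpha(G),\omega(G))\ge 5^{-(2\ell-1)}\,n .
\]
\end{theorem}

We prove Theorem \ref{thm:EH} by finding a large set which is very sparse or very dense, in the spirit of R\"odl's theorem \cite{Rodl}. This step is optimal up to a constant factor. The {\em density} of a vertex set $U$ is the fraction of its $\ell$-subsets which are edges. Let $\rho_\ell(n,u)$ be the least $\rho$ such that every disperse $\ell$-graph on $n$ vertices has a set of $u$ vertices with density at most $\rho$ or at least $1-\rho$.

\begin{theorem}\label{thm:density}
Fix $\ell\ge3$. If $n$ is large and $8\ell\, n^{\frac{\ell-1}{2\ell-1}}\le u\le n$, then
\[
\rho_\ell(n,u)=\Theta\Big((u/n)^{\ell-1}+n^{-\frac{\ell-1}{2\ell-1}}\Big).
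\]
\end{theorem}

The standard deletion argument turns a set of density $\rho$ into an independent set of size about $\rho^{-1/(\ell-1)}$. So $\frac1{2\ell-1}$ is exactly the best exponent that this argument can give when applied to a set whose size is in the above range.

Our third result improves the upper bound on $c_\ell$. The notation $\tilde O$ hides powers of $\log n$.

\begin{theorem}\label{thm:upper}
For every $\ell\ge4$ and every $n$, there is a disperse $\ell$-graph $G$ on $n$ vertices with
$\max(\alpha(G),\omega(G))=\tilde O\big(n^{\frac{\ell-2}{\ell^2-\ell-1}}\big)$.
\end{theorem}

Thus, for $\ell\ge4$,
\[
\frac1{2\ell-1}\le c_\ell\le\frac{1}{\ell+1+\frac1{\ell-2}} .
\]
For example, the range for $c_4$ shrinks from $[\frac1{11},\frac13]$ to $[\frac17,\frac2{11}]$. We have not been able to determine $c_\ell$ exactly.

Let us describe the proofs and the ideas they borrow. For the lower bound we use the two structure theorems of \cite{GH}, and also their idea of splitting off a large tight component and counting the edges that cross the resulting cut. They then find an induced subgraph with a cograph-like structure, and lose a square root in passing to a homogeneous set. We instead follow a sparse set and a dense set through a single induction, and bound the product of their sizes. This is modeled on the inequality $\alpha\omega\ge n$ for cographs; Fox, Nguyen, Scott and Seymour \cite{FNSS} proved a related two-sided statement on sparse and dense sets in cographs.

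For the upper bound we take a random set of points in a projective space and analyze it with hypergraph containers. This method was used in \cite{BS,ABGMW,CLNZ} to bound the size of sets in general position. In our setting there are two additional difficulties. Distinct hyperplanes may share $\ell-1$ of the chosen points, which is incompatible with being disperse, and each hyperplane contains polynomially more points than the homogeneous sets we can afford. A second round of randomness deals with both.

Section \ref{sec:structural} contains the key lemma, Section \ref{sec:EH} the proofs of Theorems \ref{thm:EH} and \ref{thm:density}, and Section \ref{sec:upper} the proof of Theorem \ref{thm:upper}. In Section \ref{sec:concluding} we answer Problems 4.1 and 4.2 of \cite{GH}. Throughout, $\ell\ge3$ is fixed, implicit constants may depend on $\ell$, and
\[
r:=\ell-1 .
\]
We write $\overline G$ for the complement of $G$ and $e_G(U)$ for the number of edges inside $U$. Sets with fewer than $\ell$ vertices count both as cliques and as independent sets.

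\section{Structural Results}\label{sec:structural}

Two $r$-sets of vertices of an $\ell$-graph are {\em connected} if they are equal, or if there is a sequence of edges, consecutive ones sharing at least $r$ vertices, whose first member contains one of the sets and whose last member contains the other. The classes of this equivalence relation are the {\em tight components}.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{GH}}]\label{thm:GH}
Let $G$ be a disperse $\ell$-graph with at least $\ell$ vertices. Then $G$ or $\overline G$ has more than one tight component. Moreover, each tight component of $G$ has the form $\binom{U}{r}$ for some $U\subseteq V(G)$.
\end{theorem}

A {\em block decomposition} of an $\ell$-graph is a family of vertex sets, called {\em blocks}, such that any two blocks share at most $r-1$ vertices and every edge lies inside a block.

\begin{lemma}\label{lem:blocks}
Let $G$ be an $\ell$-graph.
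\begin{enumerate}
\item[(a)] If $G$ is disperse and has at least $\ell$ vertices, then $G$ or $\overline G$ has a block decomposition whose blocks are proper subsets of $V(G)$.
\item[(b)] If $G$ has a block decomposition in which each block induces a disperse hypergraph, then $G$ is disperse, and every clique with at least $\ell$ vertices lies inside a block.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose one of $G,\overline G$ with more than one tight component, and take as blocks the sets $U$ given by Theorem \ref{thm:GH}. Each $r$-set lies in exactly one block, and all $r$-subsets of an edge lie in the same block.

For (b), note that two edges sharing $r$ vertices lie in the same block. So an $(\ell+1)$-set spanning at least two edges lies inside a block, and all edges of a clique lie in the same block.
\end{proof}

The {\em join} of several vertex-disjoint $\ell$-graphs is their union together with all $\ell$-sets that meet at least two of them. It is the complement of the disjoint union of their complements. Hence a join of disperse $\ell$-graphs is disperse, by Lemma \ref{lem:blocks}(b).

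We now come to the key lemma.

\begin{lemma}\label{lem:key}
Let $m,s$ be positive integers, and put
\[
f(u):=\frac{u^{\ell}}m+mu^{r}+s^{r}u .
\]
Every disperse $\ell$-graph $G$ on $n\ge s$ vertices has vertex sets $A,B$ such that
\[
e_G(A)\le f(|A|),\qquad e_{\overline G}(B)\le f(|B|),\qquad |A|\cdot|B|\ge sn .
\]
\end{lemma}

\begin{proof}
Call a set $U$ {\em sparse} if $e_G(U)\le f(|U|)$, and {\em dense} if $e_{\overline G}(U)\le f(|U|)$. Every set of size at most $\max(m,s)$ is both sparse and dense. For $W\subseteq V(G)$, let $a(W)$ and $b(W)$ be the largest sizes of a sparse and of a dense subset of $W$. We show by induction on $|W|$ that
\begin{equation}\label{eq:product}
a(W)\,b(W)\ge s|W|\qquad\text{whenever }|W|\ge s .
\end{equation}

If $|W|<\ell$, then $a(W)=b(W)=|W|$ and we are done. Otherwise, by Lemma \ref{lem:blocks}(a) and the symmetry between $G$ and $\overline G$, we may assume that $G[W]$ has a block decomposition with proper blocks. All edges of $G[W]$ containing a given $r$-set lie in a single block. Note also that $b(W)\ge s$.

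If all blocks have size at most $m$, then $e_G(W)\le m|W|^r$. So $a(W)=|W|$, and \eqref{eq:product} holds. Suppose then that some block $X$ has more than $m$ vertices, and put $Y:=W\setminus X\ne\emptyset$.

\begin{claim}\label{claim:add}
$a(W)\ge a(X)+a(Y)$.
\end{claim}

\begin{proof}
Let $A_X\subseteq X$ and $A_Y\subseteq Y$ be sparse sets of sizes $x:=a(X)$ and $y:=a(Y)$, and put $u:=x+y$. Since $|X|>m$, we have $x\ge m$.

An edge inside $A_X\cup A_Y$ which meets both sets can be written as $S\cup\{v\}$, where $v\in A_X$ and $S$ is an $r$-set meeting $A_Y$. There are at most $y\binom{u-1}{r-1}$ choices for $S$. A block containing $S$ is different from $X$, so it has at most $r-1$ vertices in $X$. Hence, given $S$, there are at most $r-1$ choices for $v$. So the number of these crossing edges is at most $(r-1)y\binom{u-1}{r-1}\le yu^{r-1}$.

On the other hand, $u^\ell=xu^r+yu^r\ge x(x^r+yu^{r-1})+y^\ell$. The last two terms of $f$ are superadditive, so
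\[
f(u)-f(x)-f(y)\ge\frac{xyu^{r-1}}{m}\ge yu^{r-1}.
\]
Therefore $A_X\cup A_Y$ is sparse.
\end{proof}

For each $Z\in\{X,Y\}$ we have $a(Z)\,b(W)\ge s|Z|$. Indeed, if $|Z|<s$, then $a(Z)=|Z|$ and $b(W)\ge s$. If $|Z|\ge s$, we use the induction hypothesis and $b(W)\ge b(Z)$. Adding the two inequalities and applying Claim \ref{claim:add} gives \eqref{eq:product}.
\end{proof}

\section{Proofs of Theorems \ref{thm:EH} and \ref{thm:density}}\label{sec:EH}

We use the following form of Spencer's bound \cite{Spencer}.

\begin{lemma}\label{lem:spencer}
An $\ell$-graph with $u$ vertices and at most $\rho u^\ell$ edges has an independent set of size at least $\frac12\min\{u,(2\rho)^{-1/r}\}$.
\end{lemma}

\begin{proof}
Let $z:=\min\{u,(2\rho)^{-1/r}\}$. Keep each vertex with probability $z/u$, and then delete a vertex from each surviving edge. The expected number of vertices left is at least $z-\rho z^\ell\ge z/2$.
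\end{proof}

Observe that the function in Lemma \ref{lem:key} satisfies
\begin{equation}\label{eq:f}
\frac{f(u)}{u^\ell}=\frac1m+\frac mu+\Big(\frac su\Big)^r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:EH}]
By symmetry, assume that $\alpha(G)\ge\omega(G)$. Put $x:=5\alpha(G)$ and $y:=5\omega(G)$. It suffices to show that $n<x^{2r}y$. Suppose not, and apply Lemma \ref{lem:key} with $m=x^r$ and $s=x^{2r-1}$. Then $|A||B|\ge x^{4r-1}y$, so $|A|\ge x^{2r}$ or $|B|\ge x^{2r-1}y$.

In the first case, \eqref{eq:f} gives $e_G(A)\le3x^{-r}|A|^\ell$. By Lemma \ref{lem:spencer},
\[
\alpha(G)\ge\tfrac12\cdot6^{-1/r}x\ge\frac{x}{2\sqrt6}>\frac x5,
\]
a contradiction. In the second case, \eqref{eq:f} and $x\ge y$ give
\[
e_{\overline G}(B)\le\big(x^{-r}+x^{1-r}y^{-1}+y^{-r}\big)|B|^\ell\le3y^{-r}|B|^\ell,
\]
and in the same way we reach the contradiction $\omega(G)>y/5$.
\end{proof}

To show that Theorem \ref{thm:density} is tight, we need the following hypergraph.

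\begin{lemma}\label{lem:polynomials}
For every large prime $q$, there is a disperse $\ell$-graph $F$ on $q^2$ vertices with $\omega(F)\le2r$ in which every set of at least $2\ell q$ vertices has density $\Omega(1/q)$.
\end{lemma}

\begin{proof}
The vertex set is $\F_q^2$, and the blocks are the graphs of the $q^r$ polynomials of degree less than $r$. Two blocks share at most $r-1$ points. Independently for each block, color its points red and blue uniformly at random, and take as edges all $\ell$-subsets of the block that have both colors. Each block then carries a join of edgeless hypergraphs. By Lemma \ref{lem:blocks}(b), the resulting $\ell$-graph $F$ is disperse and $\omega(F)\le2r$.

Fix a set $Z$ of $2\ell q$ points. The values of a uniformly random polynomial of degree less than $r$ are uniform and pairwise independent. So the number of points of $Z$ in a random block has mean $2\ell$ and variance at most $2\ell$. By Chebyshev's inequality, at least $(1-2/\ell)q^r\ge q^r/3$ blocks contain at least $\ell$ points of $Z$. Each of these blocks, independently, contributes an edge inside $Z$ with probability at least $3/4$. By the Chernoff bound, $e_F(Z)\ge q^r/8$ with probability $1-\exp(-\Omega(q^r))$.

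There are only $\exp(O(q\log q))$ choices for $Z$. So for some coloring, all sets of $2\ell q$ points have density $\Omega(1/q)$. The same then holds for all larger sets, by averaging.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We begin with the upper bound. Put $u_0:=\max\{u,n^{2r/(2r+1)}\}$, so that
\[
u_0^{-1/2}\le(u_0/n)^r=\max\{(u/n)^r,\,n^{-r/(2r+1)}\}.
\]
Apply Lemma \ref{lem:key} with $m=\lceil\sqrt{u_0}\,\rceil$ and $s=\lceil u_0^2/n\rceil$. One of the sets $A,B$ has size at least $u_0$. By \eqref{eq:f}, its density in $G$ or in $\overline G$ is $O(u_0^{-1/2}+(u_0/n)^r)=O((u_0/n)^r)$. By averaging, it has a subset of size $u$ with the same property.

For the lower bound, suppose first that $u\ge n^{2r/(2r+1)}$. Let $G$ be a disjoint union of $k=\lceil4n/u\rceil$ cliques of nearly equal sizes. Each clique has at most $u/2$ vertices, so every $u$-set spans $\Omega(u^\ell)$ non-edges. Since $u/k$ is large, convexity shows that every $u$-set also spans $\Omega(u^\ell/k^r)$ edges. Hence $\rho_\ell(n,u)=\Omega((u/n)^r)$.

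It remains to show that $\rho_\ell(n,u)=\Omega(n^{-r/(2r+1)})$ throughout the range. Choose a prime $q$ with $n^{r/(2r+1)}\le q\le2n^{r/(2r+1)}$, and put $k:=\lceil n/q^2\rceil\le2q^{1/r}$. Let $G$ be an induced subgraph on $n$ vertices of the join of $k$ copies of the hypergraph $F$ from Lemma \ref{lem:polynomials}. Let $U$ be a set of $u\ge4\ell q$ vertices, and let $U_1,\dots,U_k$ be its intersections with the copies.

If some $U_i$ has at least $u/2$ vertices, then $U$ spans $\Omega(u^\ell/q)$ edges by Lemma \ref{lem:polynomials}. Otherwise, a constant fraction of the $\ell$-subsets of $U$ meet two copies, and these are edges.

Next, since $\omega(F)\le2r$, averaging over $(2r+1)$-subsets shows that each $U_i$ with more than $2r$ vertices spans $\Omega(|U_i|^\ell)$ non-edges. These sets $U_i$ contain at least $u-2rk\ge u/2$ vertices in total. By convexity, $U$ spans $\Omega(u^\ell/k^r)=\Omega(u^\ell/q)$ non-edges. So $U$ has density $\Omega(1/q)$ in both $G$ and $\overline G$, as required.
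\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

In this section $r\ge3$. We will construct a disperse $\ell$-graph with bounded clique number and small independence number, and then take a join of copies of it.

We use the hypergraph container lemma of Balogh, Morris and Samotij in the following explicit form, which is stated in \cite[Section 3]{BMS} and proved in \cite{MSS}. Here $\Delta_j(\mH)$ is the largest number of edges of $\mH$ containing a given $j$-set.

\begin{lemma}\label{lem:HCL}
Let $\mH$ be an $\ell$-graph on a set $C$ with at least one edge, and let $a,b$ be positive integers such that
\[
\Delta_j(\mH)\le\Big(\frac{b}{|C|}\Big)^{j-1}\frac{e(\mH)}{a}\qquad\text{for all }1\le j\le\ell .
\]
Then there is a map $\phi$ from subsets of $C$ to subsets of $C$ of size at most $|C|-2^{-\ell(\ell+1)}a$, such that every independent set $I$ has a subset $I'$ with $|I'|\le rb$ and $I\subseteq\phi(I')$.
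\end{lemma}

Let $q$ be a large prime, and let $\Pi$ be the $r$-dimensional projective space over $\F_q$. It has $N$ points and $N$ hyperplanes, where $q^r\le N\le2q^r$. A {\em flat of rank $j$} is the span of $j$ linearly independent points. For $1\le j\le r$, it has at most $2q^{j-1}$ points and lies in at most $2q^{r-j}$ hyperplanes. Hyperplanes have rank $r$, and we call flats of rank $r-1$ {\em ridges}. Each ridge lies in $q+1$ hyperplanes. Two distinct ridges share at most $2q^{r-3}$ points, and at most $2q^{r-4}$ points if no hyperplane contains both.

A {\em circuit} is a minimal linearly dependent set of points. It is {\em short} if it has at most $r$ points, and {\em long} if it has exactly $\ell$ points. A long circuit spans a hyperplane. Set
\[
\delta:=\frac1{r(r-1)},\qquad L:=\lceil\log q\rceil^{\ell^2},\qquad t:=\lceil q^{1/r}L^5\rceil,\qquad \eta:=q^{-\delta}L^{-3}.
\]
Note that $\frac1r+\delta=\frac1{r-1}$ and $2\delta\le\frac1r$. Call a set of points {\em thin} if it has at most $q^\delta L$ points in each hyperplane. For a family $\mP$ of hyperplanes, call a set {\em $\mP$-free} if it contains no long circuit which spans a member of $\mP$.

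Our first lemma provides many well-distributed long circuits.

\begin{lemma}\label{lem:supersaturation}
Let $\mP$ be a family of at least $q^r/L^2$ hyperplanes. Let $C\subseteq\Pi$ satisfy $|C|\ge q^{r-1-\delta}$, and suppose that no hyperplane contains more than $\eta|C|$ points of $C$. Then there is an $\ell$-graph $\mH$ on $C$, whose edges are long circuits spanning members of $\mP$, such that
\[
e(\mH)=\Omega\Big(\frac{|C|^\ell}{qL^2}\Big)\qquad\text{and}\qquad\Delta_j(\mH)=O\Big(\frac{|C|^{\ell-j}}q\Big)\quad\text{for }1\le j\le r .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the mean of $|C\cap H|$ for a uniformly random hyperplane $H$. Then $\mu=\Theta(|C|/q)=\Omega(q^{r-2-\delta})$. For two distinct points, the events that they lie in $H$ are negatively correlated, since $(q^{r-1}-1)(q^{r+1}-1)\le(q^r-1)^2$. So the variance of $|C\cap H|$ is at most $\mu$. By Chebyshev's inequality, all but at most $4N/\mu=o(q^r/L^2)$ hyperplanes satisfy
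\begin{equation}\label{eq:typical}
\mu/2\le|C\cap H|\le2\mu .
\end{equation}
Call a ridge {\em heavy} if it contains at least $w:=\lceil\mu/(4r)\rceil$ points of $C$.

\begin{claim}\label{claim:heavy}
There are $O(q^2/L^3)$ heavy ridges.
\end{claim}

\begin{proof}
Put $k:=\lceil2\eta|C|/w\rceil=\Theta(\eta q)$. Then $kq^{r-3}=O(q^{r-2-\delta}/L^3)=o(w)$. So any $k$ heavy ridges cover at least $kw-k^2q^{r-3}>kw/2\ge\eta|C|$ points of $C$. It follows that each hyperplane contains fewer than $k$ heavy ridges. Hence each ridge shares a hyperplane with at most $(q+1)k$ heavy ridges.

Let $h$ be the number of heavy ridges, and select $w$ points of $C$ in each of them. Let $d(v)$ be the number of times that the point $v$ is selected. By the Cauchy--Schwarz inequality,
\[
\frac{(hw)^2}{|C|}\le\sum_{v\in C}d(v)^2\le h\Big(w+(q+1)k\cdot2q^{r-3}+h\cdot2q^{r-4}\Big).
\]
As $w^2/|C|=\Omega(\mu/q)=\Omega(q^{r-3-\delta})$, the last term on the right is at most half of the left-hand side. Therefore
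\[
h=O\Big(\frac q\mu\big(w+kq^{r-2}\big)\Big)=O\big(q+\eta q^{2+\delta}\big)=O(q^2/L^3).\qedhere
\]
\end{proof}

Call $H\in\mP$ {\em good} if it satisfies \eqref{eq:typical} and contains no heavy ridge. By Claim \ref{claim:heavy} and $r\ge3$, only $O(q^3/L^3)=o(q^r/L^2)$ hyperplanes contain a heavy ridge. So there are at least $q^r/(2L^2)$ good hyperplanes. Let $\mH$ consist of all long circuits in $C$ which span a good hyperplane.

Given a good $H$, choose $v_1,\dots,v_r\in C\cap H$ one at a time, each outside the span of the previous ones. Then choose $v_\ell\in C\cap H$ outside the $r$ ridges spanned by $r-1$ of the points $v_1,\dots,v_r$. The result is a long circuit spanning $H$. At each step the excluded points are covered by at most $r$ ridges of $H$, so there are at least $\mu/2-\mu/4$ choices. Thus $e(\mH)=\Omega(q^r\mu^\ell/L^2)$, as required.

Finally, for $j\le r$, any $j$ points of an edge of $\mH$ are linearly independent, so they lie in at most $2q^{r-j}$ hyperplanes. By \eqref{eq:typical}, $\Delta_j(\mH)\le2q^{r-j}(2\mu)^{\ell-j}=O(|C|^{\ell-j}/q)$.
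\end{proof}

We now iterate the container lemma, removing rich hyperplanes as they appear. A similar device is used in the container-clique trees of Lim, Nie and Verstra\"ete \cite{LNV}.

\begin{lemma}\label{lem:containers}
Let $\mP$ be a family of at least $q^r/L^2$ hyperplanes. There are at most $\exp(t)$ subsets of $\Pi$, each of size at most $2q^{r-1-\delta}$, such that every thin $\mP$-free set is contained in one of them.
\end{lemma}

\begin{proof}
Given a thin $\mP$-free set $T$, we maintain sets $C,S$ with $T\subseteq C\cup S$, starting from $C=\Pi$ and $S=\emptyset$. While $|C|\ge q^{r-1-\delta}$, we perform one of the following steps. The objects $H$, $\mH$ and $\phi$ below are chosen by a fixed rule which depends only on $C$ and $\mP$.

\begin{enumerate}
\item[(i)] If some hyperplane $H$ contains more than $\eta|C|$ points of $C$, record the set $T\cap C\cap H$, add it to $S$, and replace $C$ with $C\setminus H$.
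\item[(ii)] Otherwise, take $\mH$ from Lemma \ref{lem:supersaturation}. The set $I:=T\cap C$ is independent in $\mH$. Apply Lemma \ref{lem:HCL} with $b=\lceil q^{1/r}\rceil$ and $a=\lceil c|C|/L^2\rceil$, where $c>0$ is a small constant. Record the set $I'$, and replace $C$ with $\phi(I')$.
\end{enumerate}

To justify (ii), note that $e(\mH)/a\ge K|C|^r/q$, where the constant $K$ can be made as large as we like by decreasing $c$. So the right-hand side of the condition in Lemma \ref{lem:HCL} is at least $Kb^{j-1}|C|^{\ell-j}/q$. For $j\le r$, this is at least $\Delta_j(\mH)$ by Lemma \ref{lem:supersaturation}. For $j=\ell$, it is at least $K\ge1=\Delta_\ell(\mH)$.

Step (i) multiplies $|C|$ by at most $1-\eta$, so it occurs $O(q^\delta L^3\log q)$ times. Each time it records at most $q^\delta L$ points, because $T$ is thin. Step (ii) multiplies $|C|$ by at most $1-\Omega(L^{-2})$, so it occurs $O(L^2\log q)$ times, and each time it records $O(q^{1/r})$ points. Since $2\delta\le1/r$, both the number of steps and the number of recorded points are $O(q^{1/r}L^4\log q)$.

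The final set $C\cup S$ is determined by the sequence of recorded sets. So it has at most $\exp(O(q^{1/r}L^4\log^2q))\le\exp(t)$ possible values, and its size is at most $q^{r-1-\delta}+t\le2q^{r-1-\delta}$.
\end{proof}

Next we choose the vertex set. Put $D:=r!\,\lceil\log q\rceil^{r-1}$.

\begin{lemma}\label{lem:random set}
There is a set $R\subseteq\Pi$ with $\frac12q^{r/(r-1)}\le|R|\le q^2$ and the following properties.
\begin{enumerate}
\item[(a)] Every hyperplane contains at most $3q^{1/(r-1)}$ points of $R$.
\item[(b)] For every hyperplane $H$, each point lies in at most $D$ short circuits contained in $R\cap H$.
\item[(c)] For every thin $T\subseteq R$ of size $t$, the long circuits in $T$ span at least $tL$ different hyperplanes.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each point in $R$ independently with probability $p:=q^{1/(r-1)-(r-1)}$. The bounds on $|R|$ and (a) hold with probability $1-o(1)$, by the Chernoff bound. We show that the same is true of (b) and (c).

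Let $k:=\lceil\log q\rceil$. If (b) fails for $H$ and a point $v$, then more than $(r-1)!\,k^{r-1}$ circuits through $v$ in $R\cap H$ have the same size $j\le r$. Remove $v$ from each of them and apply the Erd\H{o}s--Rado sunflower lemma \cite{ER}. We obtain $k$ circuits whose pairwise intersections all equal one set $Y$, with $1\le|Y|<j$.

Fix $H$, $Y$ and $j$, and put $i:=j-|Y|\le r-1$. To extend $Y$ to a circuit of size $j$ in $H$, we choose $i-1$ points of $H$ and then a last point in the span of the other $j-1$. So the expected number of such extensions whose $i$ new points lie in $R$ is
\[
O\big(p^iq^{(r-1)(i-1)}q^{j-2}\big)=O\big(q^{i/(r-1)+j-r-1}\big)=O(1).
\]
Hence the probability that $R$ contains $k$ extensions with pairwise disjoint sets of new points is at most $O(1)^k/k!$. This is smaller than any fixed power of $1/q$, while there are only $q^{O(1)}$ choices for $H$, $Y$ and $j$. This proves (b).

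For (c), fix a partition of the hyperplanes into $\lfloor L^2/2\rfloor$ classes of nearly equal sizes. Call a family {\em admissible} if it is obtained from a class by deleting at most $3t/L$ hyperplanes. There are at most $L^2(N+1)^{3t/L}\le\exp(t)$ admissible families, and each has at least $q^r/L^2$ members.

Suppose that the long circuits in a thin set $T$ span fewer than $tL$ hyperplanes. Then some class contains at most $3t/L$ of these hyperplanes, so $T$ is $\mP$-free for some admissible $\mP$. By Lemma \ref{lem:containers}, $T$ lies in one of at most $\exp(2t)$ sets $C$, which do not depend on $R$ and satisfy $p|C|\le2q^{1/r}$. For each of them,
\[
\Pr\big(|R\cap C|\ge t\big)\le(3p|C|/t)^t\le(6/L^5)^t .
\]
A union bound now gives (c).
\end{proof}

The second round of randomness places a hypergraph on $R$.

\begin{lemma}\label{lem:base}
There is a disperse $\ell$-graph $F$ on $R$ with $\omega(F)\le2\ell$ and $\alpha(F)<t$.
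\end{lemma}

\begin{proof}
By a theorem of R\"odl and \v{S}i\v{n}ajov\'a \cite{RS}, there are $\ell$-graphs on $M$ vertices in which no two edges share $r$ vertices and whose independence number is $O((M\log M)^{1/r})$. So on any set of at most $3q^{1/(r-1)}$ points we can place such a {\em Steiner system} with independence number $O(q^\delta\log q)$. It is disperse and has clique number at most $\ell$.

Carry out the following independently for each hyperplane $H$. Mark each point of $R\cap H$ with probability $1/(2\ell D)$, and color each point of $R\cap H$ red or blue uniformly at random, all choices being independent. Let $B_H$ be the set of marked points which lie in no short circuit of marked points. Partition $(R\cap H)\setminus B_H$ into at most $D+1$ {\em leftover sets}, none of which contains a short circuit. This can be done greedily, by Lemma \ref{lem:random set}(b). Place a Steiner system on each leftover set and on each of the two color classes of $B_H$. In addition, take as edges all $\ell$-subsets of $B_H$ that have both colors. Let $F$ be the union of all these edges, over all $H$.

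We claim that the sets $B_H$ and the leftover sets form a block decomposition of $F$. Two such sets from the same hyperplane are disjoint. Two from different hyperplanes cannot share $r$ points, since these points would be linearly independent and so would lie in only one hyperplane. Each block carries a Steiner system or a join of two Steiner systems. By Lemma \ref{lem:blocks}(b), $F$ is disperse and $\omega(F)\le2\ell$.

Each set $R\cap H$ is covered by at most $D+3$ Steiner systems. So an independent set of $F$ has $O(Dq^\delta\log q)$ points in $H$, and is therefore thin. It remains to show that, with positive probability, every thin $T\subseteq R$ of size $t$ spans an edge.

Fix such a set $T$, and let $Q\subseteq T$ be a long circuit, spanning a hyperplane $H$. All points of $Q$ are marked for $H$ with probability $(2\ell D)^{-\ell}$. Condition on this event. At most $\ell D$ short circuits in $R\cap H$ meet $Q$, and each of them has a point outside $Q$. So with probability at least $1/2$ none of them is fully marked, and then $Q\subseteq B_H$. Independently, $Q$ has both colors with probability at least $1/2$. Thus the choices made for $H$ turn $Q$ into an edge with probability at least
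\[
\kappa:=\tfrac14(2\ell D)^{-\ell}=\Omega\big((\log q)^{-\ell(\ell-2)}\big).
\]
The choices for different hyperplanes are independent. By Lemma \ref{lem:random set}(c), the probability that $T$ spans no edge is at most $\exp(-\kappa tL)\le q^{-3t}$. Since there are at most $q^{2t}$ choices for $T$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $n$ is large. Choose a prime $q$ with $n\le q^{1/r+r/(r-1)}=O(n)$, and take the join of $t$ copies of the hypergraph $F$ from Lemma \ref{lem:base}. It is disperse and has $t|R|\ge n$ vertices. Its clique number is at most $2\ell t$. An independent set with at least $\ell$ vertices lies inside one copy, so its independence number is at most $t$. Let $G$ be any induced subgraph on $n$ vertices. As
\[
t=\tilde O\big(q^{1/r}\big)=\tilde O\Big(n^{\frac{r-1}{r^2+r-1}}\Big)=\tilde O\Big(n^{\frac{\ell-2}{\ell^2-\ell-1}}\Big),
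\]
the proof is complete.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Gishboliner and Honest asked whether polynomial-size homogeneous sets are still guaranteed under either of two weaker hypotheses. The first is that only some of the edge counts $2,\dots,\ell-1$ are forbidden on $\ell+1$ vertices \cite[Problem 4.1]{GH}; they noted that this is not enough when $\ell\le4$. The second is that the link of every $(\ell-2)$-set is a cograph \cite[Problem 4.2]{GH}. Here the {\em link} of a set $S$ is the graph on the remaining vertices in which $xy$ is an edge if $S\cup\{x,y\}$ is an edge, and a {\em cograph} is a graph built from single vertices by disjoint unions and joins. A halving construction, of the kind familiar from stepping-up arguments, shows that both answers are negative for every $\ell$.

\begin{proposition}\label{prop:problems}
Let $2\le j\le\ell-1$ and $k\ge0$. There is an $\ell$-graph $G_k$ on $2^k$ vertices such that
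\begin{enumerate}
\item[(a)] every set of $\ell+1$ vertices spans $0$, $1$, $j$, $\ell$ or $\ell+1$ edges;
\item[(b)] the link of every $(\ell-2)$-set is a cograph;
\item[(c)] $\max(\alpha(G_k),\omega(G_k))\le1+rk$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G_0$ be a single vertex. To form $G_{k+1}$, place copies of $G_k$ on disjoint sets $X$ and $Y$, and let an $\ell$-set meeting both $X$ and $Y$ be an edge if and only if it has fewer than $j$ vertices in $X$. We verify the three properties by induction.

For (a), consider an $(\ell+1)$-set with $i$ vertices in $X$, where $1\le i\le\ell$. Of its $\ell$-subsets, $i$ have $i-1$ vertices in $X$, and the others have $i$ vertices in $X$. If $i=1$, it spans at least $\ell$ edges, and if $i=\ell$, at most one. For $2\le i\le\ell-1$, it spans $\ell+1$, $j$ or $0$ edges according as $i<j$, $i=j$ or $i>j$.

For (b), let $S$ be an $(\ell-2)$-set. In its link, either all or none of the pairs between $X\setminus S$ and $Y\setminus S$ are edges. On $X\setminus S$, the link is a cograph by induction if $S\subseteq X$, and is complete or edgeless otherwise. The same holds on $Y\setminus S$. So the link is a cograph.

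For (c), a clique which meets $Y$ has at most $r$ vertices in $X$, since $r$ vertices of $X$ and one of $Y$ form a non-edge. Likewise, an independent set which meets $X$ has at most $r$ vertices in $Y$. So $\alpha$ and $\omega$ grow by at most $r$ at each step.
\end{proof}

The value of $c_\ell$ remains open. The hypergraph of Lemma \ref{lem:polynomials}, which makes Theorem \ref{thm:density} tight, does not show that Theorem \ref{thm:EH} is tight, because the graph of the polynomial $x^{\ell-1}$ is an independent set of size $q$. A positive answer to the following problem would give $c_\ell=\frac1{2\ell-1}$, by taking a join as in the proof of Theorem \ref{thm:upper}.

\begin{problem}
Are there disperse $\ell$-graphs on $n$ vertices with clique number $n^{o(1)}$ and independence number $n^{\frac1{2\ell-2}+o(1)}$?
\end{problem}

\noindent
By Theorem \ref{thm:EH}, the exponent $\frac1{2\ell-2}$ here cannot be lowered. For $\ell\ge4$, Lemma \ref{lem:base} achieves the exponent $\frac{\ell-2}{(\ell-1)^2}$.

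\end{document}
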